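\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\vep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{Hyp}[prop]{Assumptions}
\theoremstyle{remark}
\newtheorem{Rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{The Derrida--Hilhorst singularity of the characteristic exponent\\ of a product of $2\times2$ random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transfer matrix of the random field Ising chain depends on a small parameter $\vep$ and on a positive random variable $Z$. If $\E[Z^\alpha]=1$, the Derrida--Hilhorst conjecture says that its characteristic exponent is a polynomial in $\vep^2$ plus a singular term of order $\vep^{2\alpha}$, with an extra logarithm when $\alpha$ is an integer. We prove this for every $\alpha>0$ under the sole condition $\E[Z^\alpha\log_+Z]<\infty$, and we show that this condition is necessary. The amplitude is given by an explicit formula. We also obtain the log-periodic amplitude in the arithmetic case and the first corrections to the singular term.

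\noindent\emph{AMS subject classification (2010 MSC):} 82B44, 60B20, 37H15, 60K05.
\end{abstract}

\section{Introduction}

The free energy of a disordered chain is the growth rate of a product of random transfer matrices. This rate can rarely be computed, and much of the theory concerns its behaviour near points where the matrices degenerate. We study the example of B.~Derrida and H.~Hilhorst \cite{DH}. Given iid copies $(Z_n)$ of a positive random variable $Z$, set
\begin{equation}
M_{n,\vep}=\begin{pmatrix}1&\vep\\ \vep Z_n&Z_n\end{pmatrix},
\qquad
\Lc(\vep)=\lim_{n\to\infty}\frac1n\,\E\log\|M_{n,\vep}\cdots M_{1,\vep}\|.
\end{equation}
The characteristic (or Lyapunov) exponent $\Lc$ is an even function of $\vep$, and it is also the almost sure growth rate of the product \cite{FK}. It gives the free energy of the Ising chain in a random field, for which $\vep\to0$ is the limit of strong coupling. It also enters the solution of the McCoy--Wu model \cite{MW}.

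\subsection{General conjecture and known results}

We call $\log Z$ \emph{arithmetic} if it lies almost surely in $h\mathbf Z$ for some $h>0$. The largest such $h$ is its \emph{span}. The predictions of \cite{DH} and of later physics papers were collected by B.~Havret \cite[Conjecture 1.2]{H} in the following form.

\begin{conj}\label{conj}
Let $\log Z$ be nonarithmetic. There is a constant $C_Z\in(0,\infty)$ such that the following holds as $\vep\searrow0$.
\begin{enumerate}
\item If $\E[Z^\alpha]=1$ for some $\alpha\in(0,\infty)$, and $K=\lceil\alpha\rceil-1$, then
\begin{equation}\label{eq:R}
\Lc(\vep)=\sum_{k=1}^K(-1)^{k+1}\ell_k\vep^{2k}+(-1)^KR(\vep),
\end{equation}
where $\ell_k$ is a positive rational function of $\E[Z],\dots,\E[Z^k]$. The remainder satisfies $R(\vep)\sim C_Z\vep^{2\alpha}$ if $\alpha$ is not an integer, and $R(\vep)\sim C_Z\vep^{2\alpha}\log(1/\vep)$ if it is.
\item If $\E[\log Z]=0$, then $\Lc(\vep)\sim C_Z/\log(1/\vep)$.
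\end{enumerate}
\end{conj}

G.~Genovese, G.~Giacomin and R.~Greenblatt \cite{GGG} proved item 1, with a power-law error, when $\alpha\in(0,1)$ and $Z$ has a $C^1$ density with compact support in $(0,\infty)$. For general $\alpha$, Havret \cite{H} established the polynomial part of \eqref{eq:R} and bounded the remainder. Under moment conditions, his bounds are $\vep^{2\lceil\alpha\rceil}\ll R(\vep)\le C\vep^{2\alpha}$ for non-integer $\alpha$, and $\vep^{2\alpha}\ll R(\vep)\le C\vep^{2\alpha}\log(1/\vep)$ for integer $\alpha$. For bounded $Z$ he improved the lower bounds, and they then match the upper bound up to a constant in the integer case. The identification of the singular term for $\alpha\ge1$ is listed as an open problem in \cite{GG}. To our knowledge it has been achieved only in the exactly solvable weak disorder limit \cite{CGG}.

Item 2 is better understood. Expansions under regularity or moment conditions are proved in \cite{GG,C1,CGGH}, and O.~Collin \cite{C2} proved item 2 whenever $\log Z$ has finite variance. A different scaling is expected in \cite{CGGH} when the variance is infinite.

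In this paper we decide the conjecture for every law of $Z$.
\begin{enumerate}
\item Item 1 holds if and only if $\E[Z^\alpha\log_+Z]<\infty$, and we compute $C_Z$. This is our main result.
\item Item 2 holds if and only if $\E[(\log Z)^2]<\infty$. Here only the necessity is new.
\end{enumerate}

\subsection{Assumptions and main results}

Except when we discuss item 2, we use the standing assumptions of \cite{H}.

\begin{Hyp}\label{hyp}
$Z$ is positive and not deterministic, $\E[\log Z]\in[-\infty,0)$, and $\E[Z^\delta]<\infty$ for some $\delta>0$.
\end{Hyp}

They follow from the hypotheses of item 1, by Jensen's inequality. Set
\begin{equation}
m(s)=\E[Z^s],\qquad \alpha=\sup\{\gamma>0:m(\gamma)<1\}\in(0,\infty],\qquad X=\sum_{n\ge1}Z_1\cdots Z_n .
\end{equation}
For $\gamma>0$, the moment $\E[X^\gamma]$ is finite if and only if $m(\gamma)<1$ (Lemma~\ref{lem:H}). When $\alpha<\infty$, let $K$ be the largest integer with $\E[X^K]<\infty$. Thus $K=\lceil\alpha\rceil-1$ if $m(\alpha)=1$, and $K=\lfloor\alpha\rfloor$ if $m(\alpha)<1$. The amplitudes involve the function
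\begin{equation}
A(s)=\E[(1+X)^s-X^s],\qquad 0<\re s<\alpha+1,
\end{equation}
and the number $m'(\alpha):=\E[Z^\alpha\log Z]$, which belongs to $(0,\infty]$ when $m(\alpha)=1$.

\begin{theorem}\label{thm:main}
Suppose that $\alpha<\infty$ and $\E[Z^\alpha]=1$. Define $R$ by \eqref{eq:R}, with the coefficients $\ell_k$ of \cite{H}. The following holds as $\vep\searrow0$.
\begin{enumerate}
\item If $\alpha$ is not an integer, $m'(\alpha)<\infty$ and $\log Z$ is nonarithmetic, then
\begin{equation}
R(\vep)\sim C_Z\,\vep^{2\alpha},\qquad C_Z=\frac{\pi A(\alpha)^2}{\alpha\,m'(\alpha)\,|\sin\pi\alpha|}.
\end{equation}
\item If $\alpha$ is an integer and $m'(\alpha)<\infty$, then, whether or not $\log Z$ is arithmetic,
\begin{equation}
R(\vep)\sim C_Z\,\vep^{2\alpha}\log(1/\vep),\qquad C_Z=\frac{2A(\alpha)^2}{\alpha\,m'(\alpha)}.
\end{equation}
\item If $\alpha$ is not an integer, $m'(\alpha)<\infty$ and $\log Z$ is arithmetic with span $h$, then $R(\vep)\sim C_Z(\vep)\vep^{2\alpha}$. Here $C_Z(\cdot)$ is the positive, continuous, multiplicatively periodic function
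\begin{equation}\label{eq:periodic}
C_Z(\vep)=\frac{(-1)^K\pi}{m'(\alpha)}\sum_{j\in\mathbf Z}\frac{A(s_j)^2}{s_j\sin\pi s_j}\,\vep^{4\pi ij/h},\qquad s_j=\alpha+\frac{2\pi ij}{h}.
\end{equation}
\item If $m'(\alpha)=\infty$, then $R(\vep)=o(\vep^{2\alpha})$ for non-integer $\alpha$, and $R(\vep)=o(\vep^{2\alpha}\log(1/\vep))$ for integer $\alpha$.
\end{enumerate}
\end{theorem}

\begin{Rem}
\begin{enumerate}
\item For integer $\alpha$, $A(\alpha)$ is a rational function of $\E[Z],\dots,\E[Z^{\alpha-1}]$. For instance
\[
C_Z=\frac{2}{\E[Z\log Z]}\quad(\alpha=1),\qquad
C_Z=\frac1{\E[Z^2\log Z]}\left(\frac{1+\E[Z]}{1-\E[Z]}\right)^2\quad(\alpha=2).
\]
\item In case 1, the Kesten--Goldie theorem \cite{Ke,Go} gives $\mathrm P(X>x)\sim c\,x^{-\alpha}$ with $c=A(\alpha)/(\alpha m'(\alpha))$. Hence $C_Z=\pi\alpha m'(\alpha)c^2/|\sin\pi\alpha|$. Up to a factor $\alpha$, N.~Enriquez, C.~Sabot and O.~Zindy \cite{ESZ} found the same combination, for $\alpha<1$, in the stable limit law of random walks in random environment.
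\item Case 4 occurs for every $\alpha$. Mix a density proportional to $z^{-\alpha-1}(\log z)^{-2}$ on $[e,\infty)$ with an atom at $1/2$, with weights such that $m(\alpha)=1$. For this law, item 1 of Conjecture~\ref{conj} is false.
\item We do not address whether \eqref{eq:periodic} can be constant for some arithmetic laws.
\end{enumerate}
\end{Rem}

The second result describes what comes after the leading singularity. Set
\begin{equation}
\Phi(s)=\frac{\pi}{s\sin\pi s}\,\frac{m(s)A(s)^2}{1-m(s)}.
\end{equation}

\begin{theorem}\label{thm:mellin}
Suppose that $\alpha<\infty$ and $\E[Z^\alpha]=1$. There is a polynomial $\Pc$ of degree at most $K+1$, whose coefficients are rational functions of $m(1),\dots,m(K)$, such that for all $\gamma\in(K,\alpha)$ and $\beta<\alpha+\min(\alpha,1)$,
\begin{equation}\label{eq:mellin}
\Lc(\vep)=\Pc(\vep^2)+\frac1{2\pi i}\int_{\re s=\gamma}\Phi(s)\,\vep^{2s}\dd s+O(\vep^{2\beta}).
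\end{equation}
Suppose in addition that $Z$ has a density, that $\beta>\alpha$, that $m$ is finite at some point of $(\beta,\infty)$, and that $\Phi$ has no pole on the line $\re s=\beta$. Then $\Phi$ has finitely many poles $\zeta$ with $\alpha\le\re\zeta<\beta$, and
\begin{equation}\label{eq:residues}
\Lc(\vep)=\Pc(\vep^2)-\sum_{\zeta}\Res_{s=\zeta}\big[\Phi(s)\,\vep^{2s}\big]+O(\vep^{2\beta}).
\end{equation}
\end{theorem}

A simple non-integer root $\zeta$ of $m(\zeta)=1$ contributes $\pi A(\zeta)^2\vep^{2\zeta}/(\zeta m'(\zeta)\sin\pi\zeta)$ to \eqref{eq:residues}. Taking $\beta$ close to $\alpha$ gives a power-law error for every $\alpha$, which contains the theorem of \cite{GGG}.

The last statement concerns the two ends of the range of $\alpha$. Its first part answers a question raised in \cite[Remark 1.4]{H}.

\begin{prop}\label{prop:ends}
\begin{enumerate}
\item If $\alpha=\infty$, that is if $Z\le1$ almost surely, then $\Lc$ is $C^\infty$ on $(-1,1)$. It is analytic at $0$ if and only if $\|Z\|_\infty<1$.
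\item If $\log Z$ is integrable and centered, with infinite variance, then $\Lc(\vep)\log(1/\vep)\to\infty$.
\end{enumerate}
\end{prop}

\subsection{Strategy of the proof and structure of the paper}

From now on $t=\vep^2\in(0,1)$. The classical formula for the exponent is $\Lc(\vep)=\E\log(1+tX_t)$, where the law of $X_t$ is invariant under the random map $x\mapsto Z(1+x)/(1+tx)$. In this formula the singular term comes from the rare event that $X_t$ is of order $1/t$. On that event $X_t$ is not close to its limit $X$. The approach of \cite{DH,GGG} therefore needs an approximation of the invariant law on two scales.

We avoid this step. In Section~\ref{sec:identity} we prove the exact formula
\begin{equation}\label{eq:identity}
\Lc(\vep)=\E\left[\varphi\Big(\frac{t(1+X_t)}{1+tX_t}\Big)-\varphi\Big(\frac{tX_t}{1+tX_t}\Big)\right],\qquad \varphi(w)=\E\log(1+wX).
\end{equation}
The singularity is now carried by $\varphi$, which depends only on $X$. Moreover, taking a difference lowers the growth in $X_t$ by one power. As a result, typical values of $X_t$ dominate, and $X_t$ can be replaced by $X$.

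Section~\ref{sec:regular} extracts the polynomial part of \eqref{eq:identity}, and Section~\ref{sec:singular} justifies the replacement. Together they give the next theorem, which needs no condition on the tail of $Z$. Let $X'$ be an independent copy of $X$, and define
\begin{equation}\label{eq:S}
\rho(y)=\int_0^y\frac{u^K}{1+u}\dd u,\qquad S(t)=\E\big[\rho(t(1+X)X')-\rho(tXX')\big].
\end{equation}

\begin{theorem}\label{thm:general}
Suppose only that $\alpha<\infty$. Then \eqref{eq:R} holds with real coefficients $\ell_k$ and with
\begin{equation}
R(\vep)\sim S(\vep^2),\qquad \vep^{2K+2}\ll R(\vep)\ll\vep^{2K}.
\end{equation}
\end{theorem}

By uniqueness of asymptotic expansions, these $\ell_k$ are the positive coefficients of \cite[Proposition 3.1]{H} whenever $K<\alpha$.

\begin{Rem}
If $m(\alpha)<1$, then $\E[X^\alpha]<\infty$ and $K\le\alpha<K+1$. The function $\rho(y)/y^\alpha$ is then bounded and vanishes at $0$, so dominated convergence gives $R(\vep)=o(\vep^{2\alpha})$. This estimate is sketched in \cite[Remark 1.6]{H} under further assumptions.
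\end{Rem}

In Section~\ref{sec:S} we write $S$ as a renewal sum and deduce Theorems~\ref{thm:main} and~\ref{thm:mellin}. That part follows the ideas of Goldie's implicit renewal theory \cite{Go} and of the Mellin analysis of $X$ in \cite{CLNP,GGG}. Proposition~\ref{prop:ends} is proved in the appendix. Throughout, $c$ and $C$ denote positive constants that do not depend on $t$.

\section{The invariant measure and an exact formula for the exponent}\label{sec:identity}

In this section we couple the variables $X_t$ and prove \eqref{eq:identity}. Write $f_t(x)=(1+x)/(1+tx)$. We start from the following known facts.

\begin{lem}[{\cite[Lemmas 2.2 and 2.3]{H}}]\label{lem:H}
The series $X$ converges almost surely, and $X$ has the law of $Z(1+X)$. For $\gamma>0$, $\E[X^\gamma]<\infty$ if and only if $m(\gamma)<1$. There is a unique law on $[0,\infty)$ such that $X_t$ has the law of $Zf_t(X_t)$, and $\Lc(\vep)=\E\log(1+tX_t)$. In both fixed point equations, $Z$ is independent of the other factor.
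\end{lem}

On $[0,\infty)$, the function $f_t(x)$ increases with $x$ and decreases with $t$. We may therefore realize $X_t$ as the increasing limit
\begin{equation}\label{eq:coupling}
X_t=\lim_{n\to\infty}Z_1f_t\big(Z_2f_t(\cdots Z_nf_t(0))\big),
\end{equation}
which equals $X$ when $t=0$. Exchanging two increasing limits shows that $X_t\nearrow X$ as $t\searrow0$. Factoring out $Z_1$ gives
\begin{equation}\label{eq:V}
X_t=Z_1V_t,\qquad X=Z_1V,\qquad 1\le V_t\le V,\qquad V_t\nearrow V.
\end{equation}
The pair $(V_t,V)$ is independent of $Z_1$ and has the law of $(f_t(X_t),1+X)$. In the rest of the paper, $U$ is uniform on $(0,1)$ and independent of everything else. We also set
\[
a_t=\frac{tX_t}{1+tX_t},\qquad b_t=\frac{t(1+X_t)}{1+tX_t}.
\]

\begin{prop}\label{prop:identity}
Formula \eqref{eq:identity} holds: $\Lc(\vep)=\E[\varphi(b_t)-\varphi(a_t)]$.
\end{prop}

\begin{proof}
Take $Z$, $X_t$ and $X'$ independent, and consider $\E\log\big(1+t\,f_t(X_t)\,Z\,(1+X')\big)$. The factor $Z$ can be grouped with either of its neighbours, and the two fixed point equations give
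\[
\E\log\big(1+tX_t(1+X')\big)=\E\log\big(1+tf_t(X_t)X'\big).
\]
The right-hand side is $\E\varphi(b_t)$, which is at most $\varphi(1)<\infty$. Since $1+tX_t(1+X')=(1+tX_t)(1+a_tX')$, the left-hand side is $\Lc(\vep)+\E\varphi(a_t)$.
\end{proof}

The following rate of convergence is needed only for Theorem~\ref{thm:mellin}.

\begin{lem}\label{lem:rate}
Let $q>0$ and $\theta\in(0,1]$ satisfy $q+\theta<\alpha$. Then $d_q:=\E[X^q-X_t^q]$ and $\E[(X+U)^q-(X_t+U)^q]$ are both $O(t^\theta)$.
\end{lem}

\begin{proof}
By \eqref{eq:V},
\[
d_q=m(q)\,\E\big[(1+X)^q-(1+X_t)^q\big]+m(q)\,\E\big[(1+X_t)^q\big(1-(1+tX_t)^{-q}\big)\big].
\]
The second term is $O(t^\theta)$, because $1-(1+y)^{-q}\le(qy)^\theta$ and $\E[X^{q+\theta}]<\infty$. For $u\in[0,1]$, $x\ge y\ge0$ and $\eta>0$, a comparison of derivatives gives
\begin{equation}\label{eq:shift}
(x+u)^q-(y+u)^q\le
\begin{cases}
x^q-y^q&\text{if }q\le1,\\
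(1+\eta)(x^q-y^q)+C_\eta(x-y)&\text{if }q>1.
\end{cases}
\end{equation}
If $q\le1$, we get $d_q\le m(q)d_q+O(t^\theta)$, and $m(q)<1$. If $q>1$, the previous case gives $d_1=O(t^\theta)$, so $d_q\le(1+\eta)m(q)d_q+O(t^\theta)$, and we choose $\eta$ with $(1+\eta)m(q)<1$. In both cases $d_q=O(t^\theta)$. The second claim follows from \eqref{eq:shift}.
\end{proof}

\section{Regular expansion}\label{sec:regular}

In Sections~\ref{sec:regular} to~\ref{sec:S} we assume $\alpha<\infty$. The function $(-1)^K\rho(y)$ is the remainder in the Taylor expansion of $\log(1+y)$ at order $K$. Hence
\begin{equation}\label{eq:taylor}
\varphi(w)=\sum_{k=1}^K\frac{(-1)^{k+1}}k\E[X^k]\,w^k+(-1)^Kr(w),\qquad r(w)=\E\rho(wX).
\end{equation}
Set $J(t)=\E[r(b_t)-r(a_t)]$. We show that the polynomial part of $\varphi$ contributes only regular terms, up to an error well below the singularity.

\begin{prop}\label{prop:regular}
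There is a polynomial $\Pc$ of degree at most $K+1$, with $\Pc(0)=0$ and with coefficients rational in $m(1),\dots,m(K)$, such that
\begin{equation}
\Lc(\vep)=\Pc(t)+(-1)^KJ(t)+O(t^{p+1})
\end{equation}
for every $p\in[K,K+1]$ with $\E[X^p]<\infty$.
\end{prop}

The proof uses the moment recursion of \cite[Section 3]{H}, which we solve as a linear system.

\begin{proof}
For $K=0$ this is Proposition~\ref{prop:identity}, with $\Pc=0$. Let $K\ge1$. For $0\le j\le k\le K$, set
\[
\mu_j=\E[(tX_t)^j],\qquad u_{j,k}=\E\big[(tX_t)^j(1+tX_t)^{-k}\big].
\]
The difference between $y^j(1+y)^{-k}$ and its Taylor polynomial of degree $K$ is $O(y^{K+1})$ at $0$ and $O(y^K)$ at infinity. It is thus bounded by $Cy^p$. As $X_t\le X$, we get
\begin{equation}\label{eq:u}
u_{j,k}=\sum_{i=0}^{K-j}\binom{-k}{i}\mu_{i+j}+O(t^p).
\end{equation}
The fixed point equation for $X_t$ gives
\[
\mu_k=m(k)\sum_{j=0}^k\binom kj t^{k-j}u_{j,k},\qquad 1\le k\le K.
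\]
Since $\mu_0=1$, the vector $\mu=(\mu_1,\dots,\mu_K)$ satisfies $\mu=B(t)\mu+v(t)+O(t^p)$, where the entries of the matrix $B$ and of the vector $v$ are polynomials in $t,m(1),\dots,m(K)$. The matrix $B(0)$ is upper triangular, with diagonal entries $m(k)<1$. So $\mathrm{Id}-B(t)$ is invertible near $t=0$, and $\mu=(\mathrm{Id}-B(t))^{-1}v(t)+O(t^p)$. By \eqref{eq:u}, each $u_{j,k}$ is then a polynomial in $t$ of degree at most $K$, up to an error $O(t^p)$.

Now observe that every term of
\[
\E[b_t^k-a_t^k]=\sum_{j=0}^{k-1}\binom kj t^{k-j}u_{j,k}
\]
carries at least one factor $t$. This expectation is therefore a polynomial of degree at most $K+1$ that vanishes at $0$, up to an error $O(t^{p+1})$. We conclude by inserting \eqref{eq:taylor} in Proposition~\ref{prop:identity}. All coefficients are rational in $m(1),\dots,m(K)$, including $\E[X^k]$, which is determined by $\E[X^k]=m(k)\E[(1+X)^k]$.
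\end{proof}

\section{The singular term (Theorem~\ref{thm:general})}\label{sec:singular}

We now compare $J(t)$ with $S(t)=\E[r(t(1+X))-r(tX)]$. The latter is finite, since $\rho(y)\le y^K$ for $K\ge1$ and $\rho(y)=\log(1+y)$ for $K=0$. The comparison rests on the scaling properties of
\[
G(w)=r'(w)=\E\left[\frac{w^KX^{K+1}}{1+wX}\right],\qquad w>0.
\]
Directly from this formula,
\begin{equation}\label{eq:G1}
\lambda^{K-1}G(w)\le G(\lambda w)\le\lambda^KG(w)\qquad\text{for }\lambda\ge1.
\end{equation}
Since $\E[X^K]<\infty=\E[X^{K+1}]$, monotone and dominated convergence give
\begin{equation}\label{eq:G2}
t^{K+1}\ll tG(t)\ll t^K\qquad\text{as }t\searrow0.
\end{equation}
Introduce the random variables
\[
I=G(t(X+U)),\qquad I_t=G(t(X_t+U)),\qquad \tilde I_t=\frac1{1+tX_t}\,G\Big(\frac{t(X_t+U)}{1+tX_t}\Big).
\]
Then $S(t)=t\,\E[I]$ and $J(t)=t\,\E[\tilde I_t]$. By \eqref{eq:G1}, $(1+tX_t)^{-K-1}I_t\le\tilde I_t\le I_t$, so that
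\begin{equation}\label{eq:Itilde}
0\le I_t-\tilde I_t\le I_t\,\min\big(1,(K+1)tX_t\big).
\end{equation}

\begin{prop}\label{prop:JS}
As $t\searrow0$, one has $J(t)\sim S(t)$ and $t^{K+1}\ll S(t)\ll t^K$.
\end{prop}

\begin{proof}
We begin with the size of $S$. By \eqref{eq:G1}, $G(ty)\ge\min(y^{K-1},y^K)\,G(t)$ for all $y>0$. Hence
\begin{equation}\label{eq:lower}
\E[I]\ge c\,G(t),
\end{equation}
and $S(t)\gg t^{K+1}$ by \eqref{eq:G2}. If $K\ge1$, then $G$ is nondecreasing and $I\le(1+X)^KG(t)$, so $S(t)\ll t^K$ by \eqref{eq:G2}. If $K=0$, then $r$ is concave and $S(t)\le r(t)\to0$.

Next we compare $I_t$ with $I$. Let $H=G(t(Z_1+U))$, which is independent of $(V_t,V)$. By \eqref{eq:V},
\[
1\le\frac{X+U}{Z_1+U}\le V,\qquad 1\le\frac{X_t+U}{Z_1+U}\le V_t,\qquad 1\le\frac{X+U}{X_t+U}\le\frac V{V_t}.
\]
With \eqref{eq:G1}, these give respectively
\[
I\ge \frac HV,\qquad I_t\le V_t^KH,\qquad \frac{V_t}V\le\frac I{I_t}\le\Big(\frac V{V_t}\Big)^K.
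\]
The first bound shows that $\E[H]\le C\,\E[I]$. The other two give
\[
|I-I_t|\le H\Big[V^K-V_t^K+V^K\Big(1-\frac{V_t}V\Big)\Big].
\]
The bracket is independent of $H$, tends to $0$ almost surely, and is at most $2V^K$, which is integrable. Therefore $\E|I-I_t|=o(\E[I])$.

Finally we compare $\tilde I_t$ with $I_t$. On the event $\{X_t>t^{-1/2}\}$ we have $X_t+U\ge1$, so $I_t\le(1+X)^KG(t)$. By \eqref{eq:Itilde} and \eqref{eq:lower},
\[
\E[I_t-\tilde I_t]\le(K+1)\sqrt t\;\E[I_t]+G(t)\,\E\big[(1+X)^K\mathbf 1_{X>t^{-1/2}}\big]=o(\E[I]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Proposition~\ref{prop:regular} with $p=K$, and let $(-1)^{k+1}\ell_k$ be the coefficient of $t^k$ in $\Pc$. Then $R(\vep)=J(t)+O(t^{K+1})$, and Proposition~\ref{prop:JS} concludes.
\end{proof}

For Theorem~\ref{thm:mellin} we need a quantitative version of this comparison.

\begin{prop}\label{prop:JSrate}
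If $m(\alpha)=1$, then $J(t)-S(t)=O(t^\beta)$ for every $\beta<\alpha+\min(\alpha,1)$.
\end{prop}

\begin{proof}
Fix $p\in(K,\alpha)$. From $y^{K+1}/(1+y)\le y^p$ we get $G(w)\le Cw^{p-1}$. By \eqref{eq:G1}, $wG'(w)/G(w)$ lies in $[K-1,K]$, so $|G'(w)|\le Cw^{p-2}$. The first bound and \eqref{eq:Itilde} give
\[
t\,\E[I_t-\tilde I_t]\le Ct^{p+1}\,\E\big[(X_t+U)^{p-1}X_t\big]\le Ct^{p+1}\,\E[(1+X)^p]=O(t^{p+1}).
\]
The second bound gives
\[
t\,\E|I-I_t|\le Ct^pD,\qquad D=\E\int_{X_t}^X(y+U)^{p-2}\dd y.
\]
If $\alpha>1$, then $p>1$, and Lemma~\ref{lem:rate} with $q=p-1$ and $\theta=1$ yields $D=O(t)$. If $\alpha\le1$, then $p<1$, and for $q\in(0,p]$,
\[
\int_0^1(y+u)^{p-2}\dd u\le C\min(y^{p-1},y^{p-2})\le Cy^{q-1}.
\]
Thus $D\le Cd_q=O(t^\theta)$ for every $\theta\in(0,\alpha-q)$. It remains to take $p$ close to $\alpha$ and, in the second case, $q$ close to $0$.
\end{proof}

\section{Limiting behaviour of $S(t)$}\label{sec:S}

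In this section $m(\alpha)=1$, so $K<\alpha\le K+1$. We first write $S$ as a sum along the multiplicative random walk $\Pi_n=Z_1\cdots Z_n$, and then prove Theorems~\ref{thm:main} and~\ref{thm:mellin}.

\subsection{A renewal representation}

Let $Y$ and $Y'$ be two copies of $X+U$, independent of each other and of $(\Pi_n)$. For $0<\re s<\alpha+1$, the variable $Y^{s-1}$ is integrable, because $U\le Y$ and $X$ has all moments of order less than $\alpha$. Integrating over $U$ gives
\begin{equation}\label{eq:Y}
\E[Y^{s-1}]=A(s)/s .
\end{equation}
In particular $A$ is analytic in this strip, and $|A(s)|\le C|s|$ on closed substrips. Define
\[
\kappa(y)=\frac{\mathrm d}{\mathrm dy}\,\frac{y^{K+1}}{1+y}=\frac{y^K(K+1+Ky)}{(1+y)^2}>0.
\]
An integration by parts and Euler's integral give, for $K<\re s<K+1$,
\begin{equation}\label{eq:euler}
\int_0^\infty y^{-s}\kappa(y)\dd y=s\int_0^\infty\frac{y^{K-s}}{1+y}\dd y=(-1)^K\frac{\pi s}{\sin\pi s}.
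\end{equation}

\begin{lem}\label{lem:sum}
For all $t>0$, $\displaystyle S(t)=\sum_{n\ge1}\E\big[t\,\Pi_n\,\kappa(t\,\Pi_nYY')\big]$.
\end{lem}

\begin{proof}
Fix $w>0$ and let $F(x)=w^Kx^{K+1}/(1+wx)$. Then $F(0)=0$, $F'(x)=\kappa(wx)>0$ and $\E F(X)=G(w)<\infty$. Take $X'$ independent of $(\Pi_n)$. The variable $\Pi_n(1+X')$ has the law of $\Pi_{n-1}X'$, where $\Pi_0=1$. The variable $\Pi_nX'$ has the law of $\sum_{k>n}\Pi_k$, so $\E F(\Pi_nX')\to0$ by dominated convergence. A telescoping sum therefore gives
\[
G(w)=\sum_{n\ge1}\E\big[F(\Pi_n(1+X'))-F(\Pi_nX')\big]=\sum_{n\ge1}\E\big[\Pi_n\,\kappa(w\Pi_nY')\big].
\]
The lemma follows from $S(t)=t\,\E G(tY)$.
\end{proof}

The probability measure $\E[Z^\alpha\mathbf 1_{\log Z\in\,\cdot}]$ has mean $m'(\alpha)$. Its negative part is integrable, and the mean is positive by Jensen's inequality, since $u\mapsto e^{-\alpha u}$ has integral $1$. The associated renewal measure is
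\[
\nu(\cdot)=\sum_{n\ge1}\E\big[\Pi_n^\alpha\,\mathbf 1_{\log\Pi_n\in\,\cdot}\big].
\]
We use the renewal theorem on the whole line \cite[Section XI.9]{Fe}, with the convention $1/\infty=0$. It states that $\sup_x\nu([x,x+1])<\infty$ and that:
\begin{itemize}
\item in the nonarithmetic case, $\nu((x,x+l])\to l/m'(\alpha)$ as $x\to+\infty$, for each $l>0$;
\item in the arithmetic case, $\nu$ is carried by $h\mathbf Z$, and $\nu(\{jh\})\to h/m'(\alpha)$ as $j\to+\infty$.
\end{itemize}
Set
\[
\psi(u)=e^{(1-\alpha)u}\kappa(e^u),\qquad \Psi(x)=\int\psi(u-x)\,\nu(\mathrm du).
\]
With these definitions, Lemma~\ref{lem:sum} reads
\begin{equation}\label{eq:renewal}
t^{-\alpha}S(t)=\E\Big[(YY')^{\alpha-1}\,\Psi\big(\log(1/t)-\log(YY')\big)\Big].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:general}, it is enough to prove each statement for $S(\vep^2)$ in place of $R(\vep)$.

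\paragraph{Non-integer $\alpha$.}
We have $\psi(u)=O(e^{(K+1-\alpha)u})$ at $-\infty$ and $\psi(u)=O(e^{(K-\alpha)u})$ at $+\infty$. So $\psi$ is continuous and decays exponentially on both sides. It is thus directly Riemann integrable, and $\Psi$ is bounded.

In the nonarithmetic case, the renewal theorem and \eqref{eq:euler} give
\[
\lim_{x\to+\infty}\Psi(x)=\frac1{m'(\alpha)}\int\psi(u)\dd u=\frac{\pi\alpha}{m'(\alpha)\,|\sin\pi\alpha|}.
\]
By dominated convergence in \eqref{eq:renewal}, and by \eqref{eq:Y}, $t^{-\alpha}S(t)$ tends to this limit multiplied by $(A(\alpha)/\alpha)^2$. This proves item 1. If $m'(\alpha)=\infty$, then $\Psi(x)\to0$, in the arithmetic case as well, which proves item 4 for non-integer $\alpha$.

In the arithmetic case with $m'(\alpha)<\infty$, we have $\Psi(x)-\Psi_\infty(x)\to0$, where
\[
\Psi_\infty(x)=\frac h{m'(\alpha)}\sum_{j\in\mathbf Z}\psi(jh-x)
=\frac{(-1)^K}{m'(\alpha)}\sum_{j\in\mathbf Z}\frac{\pi s_j}{\sin\pi s_j}\,e^{-2\pi ijx/h}.
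\]
The first expression shows that $\Psi_\infty$ is positive, continuous and $h$-periodic. The second is its Fourier series, computed with \eqref{eq:euler}, and it converges absolutely. By dominated convergence,
\[
t^{-\alpha}S(t)=\E\Big[(YY')^{\alpha-1}\Psi_\infty\big(\log(1/t)-\log(YY')\big)\Big]+o(1).
\]
The expectation is a positive, continuous, periodic function of $\log t$. Integrating the Fourier series term by term with \eqref{eq:Y} shows that it equals \eqref{eq:periodic}. This proves item 3.

\paragraph{Integer $\alpha$.}
Now $\alpha=K+1$ and $\psi(u)=(\alpha+Ke^u)/(1+e^u)^2$, so $|\psi(u)-\alpha\mathbf 1_{u\le0}|\le Ce^{-|u|}$. Hence, uniformly in $x$,
\[
\Psi(x)=\alpha\,\nu((-\infty,x])+O(1).
\]
Moreover $\nu((-\infty,0])\le\sum_{n\ge1}m(\alpha/2)^n<\infty$. It follows that $\Psi(x)\le C(1+|x|)$ on $\mathbf R$ and that $\Psi(x)/x\to\alpha/m'(\alpha)$ as $x\to+\infty$, whether or not $\log Z$ is arithmetic. The variable $Y^{\alpha-1}|\log Y|$ is integrable, because $Y^{s-1}$ is integrable for $s$ in a neighbourhood of $\alpha$. Dominated convergence in \eqref{eq:renewal} then gives
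\[
\frac{S(t)}{t^\alpha\log(1/t)}\longrightarrow\frac{A(\alpha)^2}{\alpha\,m'(\alpha)}.
\]
Since $\log(1/t)=2\log(1/\vep)$, this proves item 2 and the rest of item 4. \qed

\subsection{Proof of Theorem~\ref{thm:mellin}}

Propositions~\ref{prop:regular} (with $p$ close to $\alpha$) and~\ref{prop:JSrate} give $\Lc(\vep)=\Pc(t)+(-1)^KS(t)+O(t^\beta)$. For $K<\re s<\alpha$, we combine Lemma~\ref{lem:sum} with \eqref{eq:Y} and \eqref{eq:euler} to obtain
\[
\int_0^\infty S(t)\,t^{-s-1}\dd t=\sum_{n\ge1}m(s)^n\,\Big(\frac{A(s)}s\Big)^2\,(-1)^K\frac{\pi s}{\sin\pi s}=(-1)^K\Phi(s).
\]
Fubini's theorem applies because the same computation for real $s$ involves only positive terms. On the line $\re s=\gamma$ we have $|m(s)|\le m(\gamma)<1$, so $\Phi$ decays exponentially along it. As $S$ is continuous, Mellin inversion gives \eqref{eq:mellin}.

Under the additional assumptions, $\Phi$ is meromorphic in a neighbourhood of the strip $\gamma\le\re s\le\beta$, and it has no pole with $\gamma\le\re s<\alpha$. Let $g$ be the density of $\log Z$. The functions $u\mapsto e^{\sigma u}g(u)$, for $\sigma\in[\gamma,\beta]$, form a compact subset of $L^1$. By the Riemann--Lebesgue lemma, $m(s)\to0$ uniformly in the strip as $|\operatorname{Im}s|\to\infty$. So $\Phi$ has finitely many poles in the strip and decays exponentially there. We move the contour to $\re s=\beta$, where the integral is $O(t^\beta)$, and the residue theorem gives \eqref{eq:residues}. \qed

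\appendix
\section{The cases $\alpha=\infty$ and $\alpha=0$}

We prove here Proposition~\ref{prop:ends}.

\paragraph{Smoothness when $Z\le1$.}
Let $F(t)=\Lc(\sqrt t)$. We first show that the derivatives of $F$ alternate in sign, by the classical Stieltjes continued fraction argument for disordered chains, which goes back to Dyson \cite{Dy}.

Define $x_0=0$ and $x_{n+1}=Z_{n+1}f_t(x_n)$. The upper left entry of $M_{n,\vep}\cdots M_{1,\vep}$ is $D_n(t)=\prod_{k<n}(1+tx_k)$. It is a polynomial in $t$ of degree at most $n$, with nonnegative coefficients and $D_n(0)=1$.

Take a complex $t$ with argument $\omega\in(0,\pi)$. Suppose that $x_k$ is zero or has argument $-\chi$ with $\chi\in[0,\omega]$ (take $\chi=0$ if $x_k=0$). Then $1+x_k$ and $1+tx_k$ are nonzero, with arguments in $[-\chi,0]$ and $[0,\omega-\chi]$ respectively. So $x_{k+1}$ has argument in $[-\omega,0]$. By induction, $D_n$ has no non-real zero, and hence $D_n(t)=\prod_i(1+\lambda_it)$ with at most $n$ factors and all $\lambda_i>0$. The functions $F_n=n^{-1}\E\log D_n$ therefore satisfy
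\[
0\le(-1)^{j+1}F_n^{(j)}(t)\le(j-1)!\,t^{-j},\qquad j\ge1,\ t>0.
\]
The variable $x_n$ has the law of the $n$th approximation in \eqref{eq:coupling}, so $F_n\to F$ on $(0,1)$. By the Arzel\`a--Ascoli theorem, $F$ is smooth on $(0,1)$ and $(-1)^{j+1}F^{(j)}\ge0$. In particular each $|F^{(j)}|$, $j\ge1$, is nonincreasing and has a limit in $[0,\infty]$ at $0$.

Suppose that one of these limits is infinite, and let $j$ be the first such index. Then $F$ is $C^{j-1}$ on $[0,1)$. By Lagrange's formula, its Taylor remainder of order $j-1$ has modulus at least $|F^{(j)}(t)|\,t^j/j!\gg t^j$. This is impossible, because $F$ has an asymptotic expansion in powers of $t$ to every order \cite[Theorem 1, item 1]{H}. So $F$ is $C^\infty$ on $[0,1)$, and $\Lc(\vep)=F(\vep^2)$ is $C^\infty$ on $(-1,1)$.

\paragraph{Analyticity when $Z\le1$.}
If $\|Z\|_\infty<1$, then $\Lc$ is analytic at $0$ by a theorem of Ruelle \cite{Ru}, as noted in \cite[Remark 1.4]{H}. Suppose that $\|Z\|_\infty=1$. By \cite[Lemma 3.3 and proof of Proposition 3.1]{H}, the moment $\E[X_t^j]$ has an expansion $\sum_i(-1)^ig_{j,i}t^i$ with $g_{j,i}>0$, and $\ell_k=\sum_{j=1}^kg_{j,k-j}/j$. Thus $\ell_k\ge g_{k,0}/k=\E[X^k]/k$. With positive probability $Z_1,\dots,Z_n$ all exceed $2^{-1/n}$, and then $X\ge n/2$. So $X$ is unbounded and $\ell_k^{1/k}\to\infty$. The Taylor series of $\Lc$ at $0$ has radius of convergence zero.

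\paragraph{Centered disorder with infinite variance.}
We use Collin's theorem \cite{C2}, which in our variables reads as follows. If $\log Z'$ is centered with finite nonzero variance, then the corresponding exponent satisfies $\Lc_{Z'}(\vep)\log(1/\vep)\to\Var(\log Z')/4$.

Let $\xi=\log Z$ be centered with infinite variance, and fix a large $N$. Define $\xi'=\xi$ on $\{|\xi|\le N\}$, and $\xi'=\E[\xi\mid|\xi|>N]$ on the complement. Then $\xi'$ is a conditional expectation of $\xi$. It is bounded and centered, with variance at least $\E[\xi^2\mathbf 1_{|\xi|\le N}]$. Set $Z'=e^{\xi'}$.

Take the sum of the moduli of the entries as matrix norm. Then $\log\|M_{n,\vep}\cdots M_{1,\vep}\|$ is the logarithm of a sum of exponentials of affine functions of $(\log Z_1,\dots,\log Z_n)$, so it is convex in these variables. The conditional Jensen inequality gives $\Lc(\vep)\ge\Lc_{Z'}(\vep)$. Therefore
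\[
\liminf_{\vep\searrow0}\,\Lc(\vep)\log(1/\vep)\ge\tfrac14\,\E[\xi^2\mathbf 1_{|\xi|\le N}],
\]
and the right-hand side tends to infinity with $N$. \qed

\end{document}
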